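# Universal Approximation of Nonstationary Spatial Covariances via Multiple Deformations

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonstationary spatial covariances are often built by evaluating a stationary process on a warped domain, possibly of higher dimension. A long-standing question is whether this construction can reproduce every correlation function. We show that it cannot, even approximately, and we characterize the correlation functions that it can approximate. We then show that process-specific warpings, which were devised to model asymmetry in multivariate data, remove the obstruction. On a compact domain in $\mathbb R^d$ there are $2d+2$ fixed real-valued warping functions $f_q$ such that every continuous covariance function is a uniform limit of covariances of $\sum_q W(f_q(\cdot))$. Only $W$, a stationary process on the line, varies with the target. If the domain has nonempty interior, no family of $2d+1$ functions has this property. The result is an analogue for covariances of Kolmogorov's superposition theorem, with a sharp threshold one greater than Kolmogorov's. We give two illustrations of the failure of a single warping: a correlation matrix on six sites, and a standard kernel-convolution model.

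## 1 Introduction

Spatial dependence in environmental data usually changes across the study region, and prediction then calls for a nonstationary covariance function. A model for such a function must be nonnegative-definite, and it should be rich enough to come close to the truth. The first requirement is normally met by construction. The second is a question of approximation, and much less is known about it.

Two constructions are widely used. One convolves white noise with a spatially varying kernel (Higdon et al., 1999; Paciorek and Schervish, 2006). The other evaluates a stationary process at warped locations (Sampson and Guttorp, 1992). The warping may add coordinates, as in dimension expansion (Bornn et al., 2012), or it may be a deep composition of simple maps (Calandra et al., 2016; Zammit-Mangion et al., 2022).

Which covariances does the second construction reach? Perrin and Senoussi (2000) gave a characterization for smooth warpings that preserve the dimension. With extra dimensions the problem has lacked a characterization, and two results have suggested that every correlation function is reached. Perrin and Meiring (2003) placed a field on a subset of $\mathbb R^{2d}$ on which its covariance depends only on displacement. This does not supply a covariance function on the whole space. Perrin and Schlather (2007) are quoted, for instance by Bornn et al. (2012), for the statement that every Gaussian vector with equal means and variances is a sample from a stationary field on $\mathbb R^m$, $m\ge2$. We show that this statement, as quoted, fails for six sites, and we determine which correlation functions a warping can approximate.

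The remedy comes from multivariate modeling. Vu et al. (2022) gave each component of a stationary multivariate process its own warping, so that cross-covariances take the form $C_{ij}(f_i(s)-f_j(u))$. Their aim was to obtain asymmetry with guaranteed validity, and they did not study approximation. We apply their device to several copies of one process and add the copies. Our main result, Theorem 2, is that the sum can approximate every covariance with warpings fixed in advance, and that exactly $2d+2$ real-valued warpings are needed.

The closest earlier result is the theorem of Kolmogorov (1957) that every continuous function on a cube is a superposition of $2d+1$ fixed inner functions. Lorentz (1962) showed that one outer function suffices, and Sternfeld (1985) showed that $2d+1$ is optimal for $d\ge2$. Applied to sample paths, these theorems give an outer process that need not be stationary, so they do not answer our question. Our use of Baire category follows Kaufman (1967), Hedberg (1971), and Kahane (1975). We also use the conformal barycenter of Douady and Earle (1986), which Kapovich and Millson (1995) used to close polygons.

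Section 2 sets out the models. Section 3 treats one warping and then several, and explains the threshold. Section 4 contains two illustrations, and Section 5 concludes. All proofs are in the Supplementary Material.

## 2 Background

This section introduces the classical deformation model and its version with several warpings.

### 2.1 Stationary Covariances and Deformations

Let $G\subset\mathbb R^d$, $d\ge1$, be compact and nonempty. Write $\mathcal C(G)$ for the real continuous functions on $G$, with the supremum norm, and $\mathcal R(G)$ for the real continuous covariance functions on $G\times G$. Put $(\phi\otimes\psi)(s,u)=\phi(s)\psi(u)$.

Finite sums $\sum_k\phi_k\otimes\phi_k$, with $\phi_k\in\mathcal C(G)$, are uniformly dense in $\mathcal R(G)$. To see this, take a partition of unity $\{\chi_j\}$ with small supports around sites $s_j$. Then $\sum_{j,k}\chi_j(s)r(s_j,s_k)\chi_k(u)$ is uniformly close to $r$, and diagonalizing $(r(s_j,s_k))$ puts it in the required form.

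A *stationary covariance* on $\mathbb R^m$ is a real, continuous, nonnegative-definite function $C$. By Bochner's theorem, $C(h)=\int e^{\mathrm i\omega^\top h}\rho(d\omega)$ for a finite symmetric measure $\rho$. The deformation model is

$$K(s,u)=C(f(s)-f(u)),\qquad s,u\in G,\tag{2.1}$$

where $f:G\to\mathbb R^m$ is continuous. Dimension expansion is the case $m>d$. Any $f$ can be made injective without changing $K$, by appending the coordinates of $s$ and letting $C$ ignore them.

### 2.2 Process-Specific Warping Functions

Let $W$ be a stationary process on $\mathbb R^m$ with covariance $C$, and let $\mathbf f=(f_1,\dots,f_p)$ be continuous maps from $G$ to $\mathbb R^m$. The vector $(W(f_1(s)),\dots,W(f_p(s)))$ is a special case of the model of Vu et al. (2022). The sum of its components has covariance

$$K_{C,\mathbf f}(s,u)=\sum_{q,l=1}^pC(f_q(s)-f_l(u))=\int\Phi_\omega(s)\overline{\Phi_\omega(u)}\,\rho(d\omega),\tag{2.2}$$

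where

$$\Phi_\omega(s)=\sum_{q=1}^pe^{\mathrm i\omega^\top f_q(s)}.$$

For fixed $\mathbf f$, the functions (2.2) form a convex cone in $\mathcal R(G)$. We call $\mathbf f$ *universal* if this cone is uniformly dense in $\mathcal R(G)$.

The cross terms $q\ne l$ are essential. A sum of independent warped stationary processes is again of the form (2.1), with $f=(f_1,\dots,f_p)$.

## 3 The Reach of Deformation Models

### 3.1 A Single Warping

Let $\mathcal H_n$ be the convex hull of the matrices $(\cos(\theta_j-\theta_k))_{j,k\le n}$, $\theta\in\mathbb R^n$. These generators are the correlation matrices of rank at most two, and $\mathcal H_n$ is compact.

**Proposition 1.** *An $n\times n$ correlation matrix equals $(C(x_j-x_k))$, for some $m$, some points $x_j\in\mathbb R^m$, and some nonnegative-definite function $C$ on $\mathbb R^m$, if and only if it belongs to $\mathcal H_n$. This holds whether or not $C$ is required to be continuous.*

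*Proof*: Given in Section S1.1.

These finite-dimensional constraints are the only obstacle to approximation.

**Theorem 1.** *Let $r\in\mathcal R(G)$ satisfy $r(s,s)=1$. The following are equivalent.*

*(a) The function $r$ is a uniform limit of functions (2.1), where $m$, $f$, and $C$ may all vary.*

*(b) For all $n$ and all $s_1,\dots,s_n\in G$, the matrix $(r(s_j,s_k))$ belongs to $\mathcal H_n$.*

*If $G$ has at most five points, every such $r$ satisfies these conditions. If $G$ has at least six points, some strictly positive-definite $r$ violates them.*

*Proof*: Given in Section S1.2.

Thus neither extra dimensions nor deeper warpings make (2.1) universal. Multiplying the process by a spatially varying standard deviation does not help, since that leaves its correlations unchanged.

### 3.2 Several Warpings

A second warping changes the answer, provided that the dimension may grow or the number of sites is finite.

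**Proposition 2.** *Let $p=2$.*

*(a) Every $\sum_{k=1}^m\phi_k\otimes\phi_k$ equals $K_{C,\mathbf f}$ for some $C$ and some warpings into $\mathbb R^m$. Hence the functions (2.2), with $m$, $\mathbf f$, and $C$ varying, are dense in $\mathcal R(G)$.*

*(b) Let $G$ have $n$ points and let $m=1$. If the $2n$ numbers $f_q(s)$ are linearly independent over $\mathbb Q$, then every strictly positive-definite matrix equals $K_{C,\mathbf f}$ for some $C$.*

*Proof*: Given in Section S1.3.

In part (a), the warpings depend on the target and their dimension is unbounded. The main theorem removes both features.

**Theorem 2.** *Let $G\subset\mathbb R^d$ be compact, and let $m=1$.*

*(a) If $p\ge2d+2$, the universal families contain a dense $G_\delta$ subset of $\mathcal C(G)^p$.*

*(b) If $p\le2d+1$ and $G$ has nonempty interior, no family in $\mathcal C(G)^p$ is universal.*

*Proof*: Given in Section S1.4.

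Once a universal family is fixed, the only unknown is a spectral measure on the line, and (2.2) is linear in that measure. The injective version $s\mapsto(s,f_q(s))$ of each warping uses one extra coordinate.

For a given target and tolerance, the families that achieve the tolerance form an open set, which is dense by part (a). The warpings can therefore be taken from any class dense in $\mathcal C(G)$, such as polynomials.

The number of warpings per process does not grow with the number of processes.

**Corollary 1.** *Let $n\ge2$ and $p\ge2d+2$. For all $(f_{iq})$ in a dense $G_\delta$ subset of $\mathcal C(G)^{np}$, the functions*

$$K_{ij}(s,u)=\sum_{q,l=1}^pC(f_{iq}(s)-f_{jl}(u)),\qquad i,j=1,\dots,n,$$

*where $C$ ranges over stationary covariances on $\mathbb R$, have the following properties.*

*(a) The matrices $(K_{ij})$ are uniformly dense among all continuous $n$-variate cross-covariance matrix functions on $G$.*

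*(b) For fixed $i\ne j$, the cross-covariance function of any two mean-square continuous processes on $G$ equals $K_{ij}$ exactly, for some $C$.*

*Proof*: Given in Section S1.5.

For marginal covariances, approximation cannot be replaced by equality.

**Proposition 3.** *If $G$ is infinite, then for every $p$, $m$, and $\mathbf f$, some $r\in\mathcal R(G)$ is not of the form $K_{C,\mathbf f}$.*

*Proof*: Given in Section S1.6.

### 3.3 Balancing the Phases

By (2.2), a single frequency contributes the covariance $\operatorname{Re}(\Phi_\omega\otimes\overline{\Phi_\omega})$. To approximate $\phi\otimes\phi$, we therefore want the $p$ unit vectors $e^{\mathrm i\omega f_q(s)}$ to add up to nearly $\phi(s)$, at every $s$. A small change of the warpings achieves this.

**Proposition 4.** *Let $p\ge2d+2$, $\mathbf f\in\mathcal C(G)^p$, and $\omega>0$. Let $z:G\to\mathbb C$ be continuous, with $\operatorname{Im}z>0$ and $|z|\le1$. Then there is $\tilde{\mathbf f}\in\mathcal C(G)^p$ such that*

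$$\max_q\|\tilde f_q-f_q\|\le11/\omega\qquad\text{and}\qquad\sum_{q=1}^pe^{\mathrm i\omega\tilde f_q(s)}=z(s),\quad s\in G.$$

*Proof*: Given in Section S1.7.

The proposition also explains the threshold. In general position, at most $d+1$ phases coincide at any point of a $d$-dimensional domain. A Möbius transformation can balance weighted points on the circle whenever no location carries half of the weight, and it moves each phase by less than $\pi$. With $2d+2$ unit weights and one further weight $|z(s)|$, this condition holds everywhere.

With $p\le2d+1$, near-coincidences of $d+1$ phases cannot be avoided at high frequencies, and the remaining phases are too few to cancel them. High frequencies then contribute variance to a region where the target may have none.

## 4 Illustrations

We give two covariances that a single warping cannot approximate. Both are within the reach of the models of Section 3.2.

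### 4.1 Six Sites

Let $v_1,\dots,v_6\in\mathbb R^3$ be unit vectors along the six diagonals of a regular icosahedron, and put $R^*=(v_j^\top v_k)$. The off-diagonal entries of $R^*$ are $\pm1/\sqrt5$.

**Proposition 5.** *Every $R\in\mathcal H_6$ satisfies $\sum_{j,k}R^*_{jk}R_{jk}\le59/5$. Consequently, some entry of $R-R^*$ has modulus at least $1/(30\sqrt5)$. Also, for $0<\tau<1/30$, the nonsingular correlation matrix $(1-\tau)R^*+\tau I$ is not in $\mathcal H_6$.*

*Proof*: Given in Section S1.8.

By Proposition 1, a Gaussian vector with this last covariance matrix is not a sample from a stationary field on any $\mathbb R^m$. The existence of extreme correlation matrices of rank three is classical (Grone et al., 1990), and Proposition 5 is a quantitative instance of it. The example does not concern stationarity on graphs, or stationarity relative to a subset of $\mathbb R^m$.

### 4.2 A Kernel-Convolution Model

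Convolving white noise on the line with a Gaussian kernel of variance $t(s)$ gives the correlation function

$$r(s,u)=\left\{\frac{2\sqrt{t(s)t(u)}}{t(s)+t(u)}\right\}^{1/2}\exp\left\{-\frac{(s-u)^2}{2(t(s)+t(u))}\right\};\tag{4.1}$$

see Higdon et al. (1999) and Paciorek and Schervish (2006).

**Proposition 6.** *There is a smooth function $t:[0,1]\to(1,2)$ for which (4.1) is not a uniform limit of functions (2.1).*

*Proof*: Given in Section S1.9.

The kernel-convolution class is therefore not contained in the closure of the deformation class, however many dimensions are added. By Theorem 2, four fixed warpings of $[0,1]$ approximate all of its continuous members.

## 5 Conclusion

A single warping of a stationary process approximates exactly those correlation functions whose finite matrices are mixtures of correlation matrices of rank at most two. Adding differently warped copies of the same process removes this restriction. On a $d$-dimensional domain, $2d+2$ fixed real-valued warpings approximate every covariance, and fewer do not.

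Several questions are not settled here. First, on an infinite domain Theorem 1 describes the closure of the class (2.1), and not the class itself. Second, the lower bound in Theorem 2 concerns fixed real-valued warpings of one process. We do not know the threshold for a fixed $m>1$, for a multivariate $W$, or for real-valued warpings that depend on the target. Third, the universal families come from a category argument, and we give no rates of approximation under smoothness constraints on the warpings.

# Supplementary Material

## S1 Proofs

### S1.1 Proof of Proposition 1

Suppose that $R=(C(x_j-x_k))$. The function $a\mapsto C(\sum_ja_jx_j)$ is nonnegative-definite on $\mathbb Z^n$ and equals 1 at the origin. By the Herglotz–Bochner theorem, it equals $E\,e^{\mathrm ia^\top\theta}$ for a random $\theta\in[0,2\pi)^n$. Take $a=e_j-e_k$, where the $e_j$ are the standard basis vectors, and take real parts. This gives $R_{jk}=E\cos(\theta_j-\theta_k)$, so $R\in\mathcal H_n$.

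Conversely, if $R_{jk}=E\cos(\theta_j-\theta_k)$, take $m=n$, $x_j=e_j$, and $C(h)=E\cos(\theta^\top h)$. ∎

### S1.2 Proof of Theorem 1

*(a) implies (b).* Along an approximating sequence, $C(0)\to1$. Divide by $C(0)$, apply Proposition 1, and use that $\mathcal H_n$ is closed.

*(b) implies (a).* Fix $\epsilon>0$. Choose $\delta>0$ such that $r$ changes by at most $\epsilon$ when each argument moves by at most $2\delta$. Take sites $s_1,\dots,s_n\in G$ and a continuous partition of unity $\{\chi_j\}$ with $\chi_j$ supported within $\delta$ of $s_j$. By (b), there is a random vector $\theta$ with $E\cos(\theta_j-\theta_k)=r(s_j,s_k)$.

Let $U$ be uniform on $[0,2\pi)$ and independent of $\theta$. Let $\omega_j$ be the representative of $\theta_j$ modulo $2\pi$ in $[U,U+2\pi)$, and let $\Delta_{jk}\in[0,\pi]$ be the circular distance between $\theta_j$ and $\theta_k$. Then $|\omega_j-\omega_k|=\Delta_{jk}$ unless $U$ falls on the shorter arc between the two angles. Given $\theta$, that event has probability $\Delta_{jk}/(2\pi)$, and on it $|\omega_j-\omega_k|\le2\pi$. Hence, if $\|s_j-s_k\|\le2\delta$,

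$$E|\omega_j-\omega_k|\le2E\Delta_{jk}\le\pi E|e^{\mathrm i\theta_j}-e^{\mathrm i\theta_k}|\le\pi\sqrt{2-2r(s_j,s_k)}\le\pi\sqrt{2\epsilon}.$$

Put $f=(\chi_1,\dots,\chi_n)$ and $C(h)=E\cos(\omega^\top h)$. If $\chi_j(s)>0$, then

$$E|\omega^\top f(s)-\omega_j|\le\sum_l\chi_l(s)E|\omega_l-\omega_j|\le\pi\sqrt{2\epsilon}.$$

Given $s$ and $u$, choose $j$ and $k$ with $\chi_j(s)\chi_k(u)>0$. Since the cosine is 1-Lipschitz,

$$|C(f(s)-f(u))-r(s,u)|\le2\pi\sqrt{2\epsilon}+\epsilon.$$

*The number of points.* An extreme point of rank $k$ of the set of real $n\times n$ correlation matrices satisfies $k(k+1)/2\le n$ (Grone et al., 1990). For $n\le5$ this forces $k\le2$, so $\mathcal H_n$ contains all correlation matrices.

If $s_1,\dots,s_6\in G$ are distinct, choose a continuous map $v$ from $G$ to the unit sphere of $\mathbb R^3$ with $v(s_j)=v_j$. One such map is a linear functional that separates the sites, followed by a curve through the $v_j$. By Proposition 5 and the compactness of $\mathcal H_6$, the function

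$$(1-\tau)v(s)^\top v(u)+\tau e^{-\|s-u\|}$$

violates (b) for small $\tau>0$. It is strictly positive-definite. ∎

### S1.3 Proof of Proposition 2

(a) Choose $a>0$ with $2a\ge\max_k\|\phi_k\|$, and put $\psi_k=\arccos(\phi_k/(2a))$. Take $f_1=(\psi_1,\dots,\psi_m)$, $f_2=-f_1$, and $C(h)=a^2\sum_k\cos h_k$. Then

$$K_{C,\mathbf f}(s,u)=4a^2\sum_k\cos\psi_k(s)\cos\psi_k(u)=\sum_k\phi_k(s)\phi_k(u).$$

(b) By Kronecker's theorem, the vectors $(e^{\mathrm i\omega f_q(s)})_{q,s}$, $\omega\in\mathbb R$, are dense in the $2n$-torus. Every number in $[-2,2]$ is a sum of two complex numbers of modulus one. Hence every $\phi:G\to[-2,2]$ is a limit of functions $\Phi_\omega$, and the cone (2.2) is dense in the cone of nonnegative-definite matrices. A convex set in finite dimensions contains the interior of its closure, which gives the claim. ∎

### S1.4 Proof of Theorem 2

**Part (a).** We use Proposition 4, which is proved independently in Section S1.7. For $\phi\in\mathcal C(G)$ with $\|\phi\|\le1/2$, and $0<\epsilon<1$, let

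$$\mathcal U(\phi,\epsilon)=\{\mathbf f\in\mathcal C(G)^p:\ \|\Phi_\omega-\phi\|<\epsilon\text{ for some }\omega>0\}.$$

This set is open, because $\Phi_\omega$ is continuous in $\mathbf f$ for each $\omega$. It is dense by Proposition 4, applied with $z=\phi+\mathrm i\epsilon/2$ and large $\omega$.

Intersect these sets over a countable dense family of such $\phi$ and over $\epsilon=1/2,1/3,\dots$. By Baire's theorem, the intersection is a dense $G_\delta$ set. Each of its members has the following property:

$$\text{every }\phi\in\mathcal C(G)\text{ with }\|\phi\|\le1/2\text{ is a uniform limit of functions }\Phi_\omega.\tag{S1}$$

For $C(h)=\cos(\omega h)$ we have $K_{C,\mathbf f}=\operatorname{Re}(\Phi_\omega\otimes\overline{\Phi_\omega})$. By (S1) and scaling, the closure of the cone (2.2) contains every $\phi\otimes\phi$. It therefore contains their finite sums, and hence all of $\mathcal R(G)$.

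**Part (b).** We need the projection theorem of Nöbeling (1932), and we include a proof of the case that we use. For a set $I$ of indices, $h_I$ denotes the corresponding coordinates of $h$.

**Lemma S1.** *Let $Q$ be a closed $d$-dimensional cube, and let $h:Q\to\mathbb R^n$ be continuous and injective. Then $h_I(Q)$ has nonempty interior in $\mathbb R^d$ for some $I\subset\{1,\dots,n\}$ with $|I|=d$.*

*Proof.* Suppose not, so that each such $h_I(Q)$ is compact and nowhere dense. Fix $\eta>0$. By Baire's theorem, there is $b\in\mathbb R^n$ such that $h_I(Q)$ misses $b_I+\eta\mathbb Z^d$ for every $I$. By compactness, there is $\kappa\in(0,\eta/2)$ such that, for every $s\in Q$, at most $d-1$ coordinates $h_i(s)$ lie within $\kappa$ of $b_i+\eta\mathbb Z$.

Apply to coordinate $i$ the nondecreasing piecewise-linear map that fixes $b_i+\eta\mathbb Z$ and collapses each interval $[b_i+j\eta+\kappa,\ b_i+(j+1)\eta-\kappa]$ to its midpoint. This moves each coordinate by at most $\eta$, and it sends $h(Q)$ into a polyhedron of dimension at most $d-1$.

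Since $h^{-1}$ is uniformly continuous, the fibers of the resulting map on $Q$ have uniformly small diameters when $\eta$ is small. A compact metric space that admits such maps into $(d-1)$-dimensional polyhedra has dimension at most $d-1$ (Hurewicz and Wallman, 1941). This contradicts $\dim Q=d$. ∎

Now suppose that $p\le2d+1$ and that $\mathbf f$ is universal. Put $h_q=f_q-f_p$ for $q<p$, so that

$$|\Phi_\omega(s)|=\Big|1+\sum_{q<p}e^{\mathrm i\omega h_q(s)}\Big|.$$

*Step 1: the map $h=(h_1,\dots,h_{p-1})$ is injective.* If $h(s)=h(u)$, then $K_{C,\mathbf f}(s,s)=K_{C,\mathbf f}(u,u)$ for every $C$. For $s\ne u$, this prevents approximation of $\phi\otimes\phi$ with $\phi(s)=0$ and $\phi(u)=1$.

*Step 2: high frequencies.* Choose a closed cube $Q\subset G$ such that $G\setminus Q$ is infinite. By Lemma S1, there is $I\subset\{1,\dots,p-1\}$, with $|I|=d$, such that $h_I(Q)$ contains a closed axis-parallel cube $B$ of side $L>0$.

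A continuous surjection between compact metric spaces has a Borel section. Hence there is a probability measure $\mu$ on $Q$ whose image under $h_I$ is uniform on $B$. Put

$$N(\omega)=\int|\Phi_\omega(s)|^2\mu(ds).$$

Let $\eta=1/(2d)$. Suppose that $\omega h_q(s)$ lies within $\eta$ of $2\pi\mathbb Z$ for every $q\in I$. Then

$$|\Phi_\omega(s)|\ge(d+1-\tfrac12)-(p-1-d)\ge\tfrac12.$$

If $|\omega|\ge\Omega:=2\pi/L$, complete periods of $x\mapsto e^{\mathrm i\omega x}$ cover at least half of each side of $B$. The set of such $s$ then has $\mu$-measure at least $(\eta/2\pi)^d$. Therefore

$$N(\omega)\ge\tfrac14(\eta/2\pi)^d,\qquad|\omega|\ge\Omega.\tag{S2}$$

*Step 3: low frequencies.* The function $N$ is real-analytic, and $N(0)=p^2$. It thus has finitely many zeros $\omega_j$ in $[-\Omega,\Omega]$, of finite orders $n_j$. Choose distinct points $s_1,\dots,s_M\in G\setminus Q$ with $M>2\sum_jn_j$.

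There is a nonzero $c\in\mathbb R^M$ such that

$$D(\omega)=\sum_{k=1}^Mc_k\Phi_\omega(s_k)$$

vanishes to order at least $n_j$ at each $\omega_j$, since this imposes only $2\sum_jn_j$ real linear conditions. Then $|D|^2/N$ is bounded on $[-\Omega,\Omega]$ away from the zeros of $N$, and it stays bounded as they are approached. Outside that interval it is bounded by (S2), because $D$ is bounded. Hence $|D|^2\le\Lambda N$ on $\mathbb R$, for a constant $\Lambda$.

*Step 4: the contradiction.* Integrate the last inequality with respect to $\rho$. By (2.2), every $K=K_{C,\mathbf f}$ satisfies

$$\sum_{j,k=1}^Mc_jc_kK(s_j,s_k)\le\Lambda\int K(s,s)\,\mu(ds).$$

This inequality is preserved under uniform limits. Choose $\phi\in\mathcal C(G)$ with $\phi=0$ on $Q$ and $\phi(s_k)=c_k$. For $K=\phi\otimes\phi$, the left side is $(\sum_kc_k^2)^2>0$ and the right side is zero. Hence $\mathbf f$ is not universal. ∎

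### S1.5 Proof of Corollary 1

Identify $G\times\{1,\dots,n\}$ with a union $\tilde G\subset\mathbb R^d$ of $n$ disjoint translates of $G$. Continuous cross-covariance matrix functions on $G$ are then the elements of $\mathcal R(\tilde G)$. Take $(f_{iq})$ in the dense $G_\delta$ set on which (S1) holds for $\tilde G$. Part (a) follows as in Theorem 2(a).

For part (b), let $V$ be the Banach space of functions $K=\sum_k\phi_k\otimes\psi_k$ with $\sum_k\|\phi_k\|\|\psi_k\|<\infty$. Its norm is the infimum of these sums. This is the tensor algebra used in harmonic analysis by Varopoulos (1967).

We use Grothendieck's theorem in the following form (see Pisier, 2012): if $\xi$ and $\xi'$ are continuous maps from $G$ into a real Hilbert space, then $\langle\xi(s),\xi'(u)\rangle$ belongs to $V$. In particular, $V$ contains every cross-covariance function of two mean-square continuous processes.

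Let $\Phi_{i,\omega}$ be the restriction of $\Phi_\omega$ to the $i$th copy of $G$, and put

$$M_\omega=\operatorname{Re}\Phi_{i,\omega}\otimes\operatorname{Re}\Phi_{j,\omega}+\operatorname{Im}\Phi_{i,\omega}\otimes\operatorname{Im}\Phi_{j,\omega}.$$

This is $K_{ij}$ for $C(h)=\cos(\omega h)$. Since $i\ne j$, (S1) shows that every $\phi\otimes\psi$ with $\|\phi\|,\|\psi\|\le1/2$ is a limit in $V$ of functions $M_\omega$.

Every $K\in V$ is a series of such products with nonnegative coefficients of total at most $5\|K\|_V$. Hence $K$ lies within $\|K\|_V/2$ of a finite sum $\sum_k\lambda_kM_{\omega_k}$, with $\lambda_k\ge0$ and $\sum_k\lambda_k\le5\|K\|_V$. Repeating this step on the successive remainders gives

$$K=\sum_k\lambda_kM_{\omega_k},\qquad\lambda_k\ge0,\qquad\sum_k\lambda_k\le10\|K\|_V.$$

Take $C(h)=\sum_k\lambda_k\cos(\omega_kh)$. ∎

### S1.6 Proof of Proposition 3

Suppose that $\phi\otimes\phi=K_{C,\mathbf f}$ and $\phi(s_0)\ne0$. By (2.2),

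$$\int|\phi(s_0)\Phi_\omega(s)-\phi(s)\Phi_\omega(s_0)|^2\rho(d\omega)=0,\qquad s\in G.$$

The integrand is continuous in $\omega$, so it vanishes on the support of $\rho$. Some $\omega$ in that support has $\Phi_\omega(s_0)\ne0$, because $K_{C,\mathbf f}(s_0,s_0)>0$. Thus $\phi$ is a complex multiple of this $\Phi_\omega$.

The set $\{\operatorname{Re}(c\Phi_\omega):c\in\mathbb C,\ \omega\in\mathbb R^m\}$ is a countable union of compact sets. By Baire's theorem, it cannot be the whole of the infinite-dimensional Banach space $\mathcal C(G)$. ∎

### S1.7 Proof of Proposition 4

For $|b|<1$, let $g_b(\zeta)=(\zeta-b)/(1-\bar b\zeta)$. The next lemma is the conformal barycenter of Douady and Earle (1986), in the form needed for atomic measures.

**Lemma S2.** *Let $\zeta_0,\dots,\zeta_p$ be points of the unit circle with positive weights $w_0,\dots,w_p$. Suppose that each location on the circle carries less than half of the total weight. Then there is exactly one $b$ with $|b|<1$ and $\sum_qw_qg_b(\zeta_q)=0$. It depends continuously on the points and weights.*

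*Proof.* For existence, put

$$F(b)=\sum_qw_q\log\frac{|\zeta_q-b|^2}{1-|b|^2}.$$

Let $w$ be the total weight, and let $w(\xi)$ be the weight at a point $\xi$ of the circle. As $b\to\xi$, the bound $|\xi-b|\ge1-|b|$ gives

$$F(b)\ge(w-2w(\xi))\log\frac1{1-|b|}-O(1)\longrightarrow\infty.$$

So $F$ attains a minimum in the open disk. That minimum solves the equation, because

$$\frac{\partial F}{\partial\bar b}=-\frac1{1-|b|^2}\sum_qw_qg_b(\zeta_q).$$

For uniqueness, let $b\ne b'$ be two solutions. Up to rotations before and after, $g_{b'}\circ g_b^{-1}$ equals $g_t$ for some $t\in(0,1)$. A rotation $\xi_q$ of the points $g_b(\zeta_q)$ therefore satisfies $\sum_qw_q\xi_q=\sum_qw_qg_t(\xi_q)=0$. For $|\xi|=1$ and $x=\operatorname{Re}\xi$,

$$\operatorname{Re}g_t(\xi)-x=-\frac{2t(1-x^2)}{1-2tx+t^2}\le0,$$

with equality only at $\xi=\pm1$. Hence every $\xi_q$ is $1$ or $-1$, and one location carries at least half of the weight. This contradicts the hypothesis.

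For continuity, let a sequence of data converge to data that satisfy the hypothesis, and let $b_n$ be the solutions. Suppose that a subsequence of $b_n$ tends to a point $\xi$ of the circle. Every point whose limit differs from $\xi$ then has image tending to $-\xi$. These points carry more than half of the limiting weight, so the weighted sums cannot vanish. Thus every limit point of $(b_n)$ lies in the open disk and solves the limiting equation. Uniqueness finishes the proof. ∎

*Step 1: general position.* Choose a polynomial map $P:\mathbb R^d\to\mathbb R^p$ with $|P_q-\omega f_q|<1/2$ on $G$. Let $\mathcal A$ be the set of $x\in\mathbb R^p$ for which some $d+2$ entries of the list $(0,x_1,\dots,x_p)$ are congruent modulo $2\pi$.

The set $\mathcal A$ is a countable union of affine subspaces of dimension $p-d-1$. Hence $\mathcal A-P(\mathbb R^d)$ is a countable union of smooth images of $\mathbb R^{p-1}$, and it has Lebesgue measure zero. Choose $c$ outside it with $\max_q|c_q|<1/2$, and put $\theta_q=P_q+c_q$ and $\theta_0=0$.

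Then $|\theta_q-\omega f_q|<1$ on $G$ for $q\ge1$. At each $s$, at most $d+1$ of the points $\zeta_q(s)=e^{\mathrm i\theta_q(s)}$, $0\le q\le p$, coincide.

*Step 2: balancing.* Write $z=\lambda e^{\mathrm i\alpha}$, where $\lambda\in(0,1]$ and $\alpha\in(0,\pi)$ are continuous. Give $\zeta_0(s)$ the weight $\lambda(s)$, and give the other points weight 1. The weight at any location is at most

$$d+1\le p/2<(p+\lambda(s))/2.$$

Lemma S2 provides a continuous function $b(s)$. Since $\operatorname{Re}(1-b\bar\zeta_q)>0$, the functions

$$\beta_q=\theta_q+2\operatorname{Arg}(1-b\bar\zeta_q),\qquad0\le q\le p,$$

are continuous. They satisfy $|\beta_q-\theta_q|<\pi$ and $e^{\mathrm i\beta_q}=g_b(\zeta_q)$. Therefore

$$\lambda e^{\mathrm i\beta_0}+\sum_{q=1}^pe^{\mathrm i\beta_q}=0.$$

*Step 3: rotation.* Define $\tilde f_q$ by $\omega\tilde f_q=\beta_q-\beta_0+\alpha-\pi$. Then

$$\sum_{q=1}^pe^{\mathrm i\omega\tilde f_q}=-\lambda e^{\mathrm i(\alpha-\pi)}=z,\qquad\omega|\tilde f_q-f_q|\le1+3\pi<11.\qquad∎$$

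### S1.8 Proof of Proposition 5

By linearity, it suffices to treat $R_{jk}=\cos(\theta_j-\theta_k)$. Then

$$\sum_{j,k}R^*_{jk}R_{jk}=\Big\|\sum_je^{\mathrm i\theta_j}v_j\Big\|^2\le\max_{x\in\mathbb C^3,\ \|x\|=1}\Big(\sum_j|v_j^\top x|\Big)^2.$$

Fix $x$, and put $S=\operatorname{Re}(xx^*)$ and $t_j=|v_j^\top x|^2=v_j^\top Sv_j\in[0,1]$. The matrix $S$ is nonnegative-definite, with trace 1 and rank at most 2. Hence $\operatorname{tr}S^2\ge1/2$.

The matrices $E_j=v_jv_j^\top-I/3$ lie in the five-dimensional space of traceless symmetric matrices. Their Gram matrix for the Frobenius inner product is $\frac45(I-\frac16\mathbf1\mathbf1^\top)$. Consequently $\sum_jE_j=0$, and $\sum_j\langle E_j,A\rangle^2=\frac45\|A\|_F^2$ for every $A$ in that space. Taking $A=S-I/3$ gives

$$\sum_jt_j=2,\qquad\sum_{j<k}(t_j-t_k)^2=6\sum_j(t_j-\tfrac13)^2\ge6\cdot\tfrac45\cdot\tfrac16=\tfrac45.$$

Since $(\sqrt{t_j}+\sqrt{t_k})^2\le4$, it follows that

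$$\Big(\sum_j\sqrt{t_j}\Big)^2=6\sum_jt_j-\sum_{j<k}(\sqrt{t_j}-\sqrt{t_k})^2\le12-\tfrac15.$$

Finally, $\sum_{j,k}(R^*_{jk})^2=12$ and $\sum_{j\ne k}|R^*_{jk}|=6\sqrt5$, which gives the entrywise bound. At $(1-\tau)R^*+\tau I$, the linear form equals $12-6\tau$, which exceeds $59/5$ when $\tau<1/30$. ∎

### S1.9 Proof of Proposition 6

For $a=(x,t)$ in $O=(0,1)\times(1,2)$, let $\gamma_a(y)=(\pi t)^{-1/4}e^{-(y-x)^2/(2t)}$. Put $k(a,a')=\int\gamma_a\gamma_{a'}\,dy$. Then (4.1) equals $k((s,t(s)),(u,t(u)))$.

Suppose that every finite matrix $(k(a_j,a_l))$ belongs to the corresponding $\mathcal H_n$. Probability measures on a product of circles form a weakly compact set, so there is a random field $\zeta$ on $O$ with $|\zeta|=1$ and $\operatorname{Re}E\zeta(a)\overline{\zeta(a')}=k(a,a')$. Mixing its law equally with that of $\bar\zeta$ gives $E\zeta(a)\overline{\zeta(a')}=k(a,a')$.

Since $k$ is smooth, $\zeta$ has mean-square derivatives of all orders. By Sobolev embedding, it has a version with smooth paths. That version has modulus one everywhere, almost surely.

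The function $t^{-1/4}\gamma_{(x,t)}$ is annihilated by $\partial_t-\frac12\partial_x^2$. Hence $(\partial_t-\frac12\partial_x^2)(t^{-1/4}\zeta)$ has mean square zero at each point, and it vanishes identically, almost surely. Write $\zeta=e^{\mathrm i\theta}$ with $\theta$ smooth. The real and imaginary parts of the equation are

$$\theta_x^2=\frac1{2t},\qquad\theta_t=\tfrac12\theta_{xx}.$$

The first gives $\theta_x=\pm(2t)^{-1/2}$, with a constant sign. The second then gives $\theta_t=0$, so $\theta_{xt}=0$, which contradicts the first.

Some finite matrix $(k(a_j,a_l))$ therefore lies outside $\mathcal H_n$. Since $\mathcal H_n$ is closed, we may perturb the points $a_j=(x_j,t_j)$ so that the $x_j$ are distinct. Choose a smooth $t:[0,1]\to(1,2)$ with $t(x_j)=t_j$, and apply Theorem 1. ∎
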